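\documentclass[11pt]{article} \textwidth=6in \oddsidemargin=0in
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}.}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathcal C} \newcommand{\cS}{\mathcal S} \newcommand{\I}{{\rm i}}
\newcommand{\re}{{\rm Re}\,} \newcommand{\im}{{\rm Im}\,}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}{\large\bf A Short Proof of the Natural Boundary Theorem\\
for a Sum of Toeplitz Determinants}\end{center}

\begin{abstract}
Tracy and Widom showed that a sum of Toeplitz determinants $D_N$, which generalizes the diagonal susceptibility of the Ising model, has the unit circle as a natural boundary in a deformation parameter $k$. We give a short proof of their theorem under the same hypotheses. The sum over $N$ is taken last. The singularity then appears as the limit of a Riemann sum, and Hadamard's inequality disposes of all but finitely many of the terms that might cancel it. We also apply the method to Fisher-Hartwig symbols.
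\end{abstract}

\head{I. Introduction}

The susceptibility of the square-lattice Ising model can be expanded in a series of multiple integrals \cite{wmtb}. Nickel \cite{nickel} discovered that the singularities of the terms accumulate everywhere on a circle, and conjectured that this circle is a natural boundary. The difficulty with such conjectures is to exclude cancellation among the terms. (See \cite{ongp} for evidence against it.) For the diagonal susceptibility of Boukraa {\it et al.}~\cite{boukraa}, which is a sum of Toeplitz determinants, this was done by Tracy and Widom \cite{tw1}. In \cite{tw2} they generalized their result as follows.

Write $\varphi_j$ for the Fourier coefficients of a function $\varphi$ on the unit circle, and $D_N(\varphi)=\det(\varphi_{i-j})_{1\le i,j\le N}$. For $|k|<1$ take
\[\varphi(\xi)=(1-k\xi)^{\alpha_+}\,(1-k/\xi)^{\alpha_-}\,\psi(\xi),\qquad \alpha_\pm\notin\mathbb Z,\quad \re\alpha_\pm<1.\]
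Here $\psi$ is analytic and zero-free near the unit circle, its winding number is zero, and its geometric mean is one. With $E(\varphi)=\lim_{N\to\infty}D_N(\varphi)$, the function
\[\chi(k)=\sum_{N=1}^\infty\,[D_N(\varphi)-E(\varphi)]\]
is analytic for $|k|<1$.

\stmt{Theorem} The function $\chi(k)$ cannot be continued analytically across any point of the circle $|k|=1$.
\medskip

The proof in \cite{tw2} expands $D_N(\varphi)/E(\varphi)$ in a series whose $m$th term is a $2m$-fold integral, and sums over $N$ at once. When $k^2$ approaches a primitive $n$th root of unity, a derivative of order about $2n^2$ of the $n$th term is unbounded. The hard step is to bound that derivative of the sum of the terms with $m>n$. This is done by differentiating singular integrands, dividing the domain of integration into three regions, and following the dependence on $m$ in each.

We keep $N$ fixed for as long as possible. The $m$th term is then $k^{2mN}a_{m,N}(k)$, where $a_{m,N}$ is analytic {\it across} the unit circle away from $\pm1$. So Cauchy's inequalities control its derivatives, and we only need its size for large $N$. For each $m$, dominated convergence shows that this is a power of $N$ whose exponent decreases with $m$. No uniformity in $m$ is required, because Hadamard's inequality gives the crude bound $(CN^{-\gamma})^m/m!$ with $\gamma>0$, which leaves only finitely many $m$ to be considered. We never differentiate an integrand or divide its domain, and Selberg's integral is not needed.

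The expansion, the choice of boundary points, the use of an unbounded radial derivative, and the easy Lemma~2 below all come from \cite{tw1,tw2}, where the Cauchy determinant and Hadamard's inequality are also used. For the Ising symbol the expansion at fixed $N$ is older; see \cite{lm,wf}. Deducing a singularity of the susceptibility from the decay of correlations goes back to Fisher \cite{fisher}. The powers of $N$ we meet are those suggested by the generalized Fisher-Hartwig asymptotics \cite{bt,koz} for a symbol with singularities at $k$ and $1/k$, but we do not use that theory. Apart from classical formulas, the only result we quote is the identity (\ref{BO}).

Section II sets up the expansion and Section III proves the theorem. Section IV, which is not needed for the theorem, treats symbols with several singularities. The determinant algebra behind the expansion is in the appendix.

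\head{II. Preliminaries}

All powers are principal values. Choose $s\in(0,1)$ so that $\psi$ is analytic and nonzero for $s<|\xi|<1/s$. Then $\psi=\psi_+\psi_-$, where $\psi_+$ is analytic and nonzero for $|\xi|<1/s$, the same holds for $\psi_-$ when $|\xi|>s$, and $\psi_+(0)=\psi_-(\infty)=1$. Put
\[\rho=\psi_-/\psi_+,\qquad \Lambda(\xi)=(1-k\xi)^{-\alpha_+}\,(1-k/\xi)^{\alpha_-}\,\rho(\xi),\]
so that $\Lambda$ is the quotient $\varphi_-/\varphi_+$ of the corresponding factors of $\varphi$.

The identity of Geronimo-Case \cite{gc} and Borodin-Okounkov \cite{bo} (see \cite{bw} for short proofs) holds whenever $\log\varphi$ is analytic near the unit circle and has mean zero. It states that
\begin{equation}D_N(\varphi)=E(\varphi)\,\det(I-A_NB_N),\label{BO}\end{equation}
where $A_N=(\Lambda_{N+i+j+1})_{i,j\ge0}$ and $B_N=((1/\Lambda)_{-N-i-j-1})_{i,j\ge0}$, and where $E(\varphi)=\exp\sum_{j\ge1}j\,(\log\varphi)_j(\log\varphi)_{-j}$. For our symbol
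\[E(\varphi)=E(\psi)\,(1-k^2)^{-\alpha_+\alpha_-}\exp\Big(-\sum_{j\ge1}\big[\alpha_+(\log\psi)_{-j}+\alpha_-(\log\psi)_j\big]k^j\Big),\]
which is analytic and nonzero near each point of the unit circle other than $\pm1$. It is therefore enough to prove the theorem for
\[\cS(k)=\chi(k)/E(\varphi)=\sum_{N=1}^\infty\,[\det(I-A_NB_N)-1].\]
This series converges locally uniformly in $|k|<1$, because the Fourier coefficients of $\Lambda^{\pm1}$ decay exponentially, locally uniformly in $k$.

Fix $\delta>0$ with $e^{-\pi\delta}>s$. We use a wedge and a closed curve,
\[W=\{\I\theta-\delta|\theta|:\ \theta\in\mathbb R\},\qquad \C=\{e^w:\ w\in W,\ |\im w|\le\pi\},\]
both oriented by increasing $\theta$. The curve $\C$ surrounds $[0,1)$ and lies in the open unit disc except for its corner at $1$. At the point $x=e^w$ of $\C$,
\begin{equation}|x|=e^{-\delta|\im w|},\qquad |1-1/x|\asymp|w|,\label{corner}\end{equation}
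where $\asymp$ means that the ratio lies between two positive constants.

Fix $k_0\ne\pm1$ on the unit circle. If $x,y\in\C$ then $k_0^2xy$ lies in the closed unit disc and is not equal to $1$. By compactness there is a closed disc $U$ centered at $k_0$ such that
\begin{equation}\re(1-k^2xy)>0,\qquad s<|kx|<1/s\qquad(k\in U;\ x,y\in\C).\label{U}\end{equation}
For $k\in U$ define measures on $\C$ by
\[d\mu_+(x)=(1-1/x)^{-\alpha_+}\,(1-k^2x)^{\alpha_-}\,\rho\Big(\frac1{kx}\Big)\,\frac{dx}{2\pi\I},\]
\[d\mu_-(y)=(1-1/y)^{-\alpha_-}\,(1-k^2y)^{\alpha_+}\,\frac1{\rho(ky)}\,\frac{dy}{2\pi\I}.\]
In each, the first factor is integrable since $\re\alpha_\pm<1$. By (\ref{U}) the other factors are continuous and nonzero on $\C\times U$ and analytic in $k$. If also $|k|<1$, then for $j\ge0$
\begin{equation}\Lambda_{j+1}=k^{j+1}\int_\C x^j\,d\mu_+(x),\qquad (1/\Lambda)_{-j-1}=k^{j+1}\int_\C y^j\,d\mu_-(y).\label{moments}\end{equation}
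To see this, substitute $\xi=1/(kx)$ and $\xi=ky$, respectively, in the integrals for the Fourier coefficients, and shrink the resulting circle of radius $1/|k|$ to $\C$.

For $m,N\ge1$ let
\begin{equation}a_{m,N}(k)=\frac{(-k^2)^m}{(m!)^2}\int_{\C^{2m}}\Big(\det\frac1{1-k^2x_iy_j}\Big)^2\ \prod_{i=1}^m(x_iy_i)^N\,d\mu_+(x_i)\,d\mu_-(y_i),\label{a}\end{equation}
the determinant being $m\times m$. These functions are analytic on all of $U$, and we write $\|a_{m,N}\|$ for the maximum modulus on $U$. The following consequence of (\ref{moments}) is proved in the appendix.

\stmt{Proposition} If $k\in U$ and $|k|<1$, then
\[\det(I-A_NB_N)=1+\sum_{m=1}^\infty k^{2mN}\,a_{m,N}(k).\]

\head{III. Proof of the Theorem}

We prove three lemmas about the $a_{m,N}$. Set
\[\beta=\alpha_++\alpha_-,\qquad b=\re\beta,\qquad \sigma_m=2m^2-\beta m.\]
Since $b<2$, the numbers $\re\sigma_m$ are positive and strictly increasing for $m\ge1$.

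\stmt{Lemma 1} For each $m$ there is a continuous, nowhere vanishing function $c_m$ on $U$ such that $N^{\sigma_m}a_{m,N}\to c_m$ uniformly on $U$ as $N\to\infty$.

\stmt{Proof} By Cauchy's formula the determinant in (\ref{a}) equals
\[k^{m(m-1)}\,\Delta(x)\,\Delta(y)\Big/\prod_{i,j}(1-k^2x_iy_j),\]
where $\Delta$ is the Vandermonde determinant. Hence
\[a_{m,N}(k)=\int_{\C^{2m}}F(x,y,k)\,\Delta(x)^2\Delta(y)^2\prod_i\frac{(x_iy_i)^N}{(1-1/x_i)^{\alpha_+}(1-1/y_i)^{\alpha_-}}\,\frac{dx_i}{2\pi\I}\,\frac{dy_i}{2\pi\I},\]
where $F$ is independent of $N$ and is continuous and nonzero on $\C^{2m}\times U$.

Substitute $x_i=e^{w_i/N}$, with $w_i\in W$ and $|\im w_i|\le\pi N$. Then $x_i^N=e^{w_i}$ and $N\,dx_i=x_i\,dw_i$, and as $N\to\infty$
\[x_i\to1,\qquad N(x_i-x_j)\to w_i-w_j,\qquad N(1-1/x_i)\to w_i.\]
Rescaling in this way absorbs the factor $N^{m+m(m-1)-m\alpha_+}$. The same substitution for the $y_i$ absorbs the rest of $N^{\sigma_m}$. By (\ref{corner}) and the inequality $N|x_i-x_j|\le|w_i-w_j|$, the rescaled integrand is at most a constant times the integrable function
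\[|\Delta(w)|^2\prod_i|w_i|^{-\re\alpha_+}\,e^{-\delta|\im w_i|}\]
times its analogue for the $y_i$. Only $F$ depends on $k$, and it is uniformly continuous. So dominated convergence gives, uniformly on $U$,
\[N^{\sigma_m}a_{m,N}(k)\to F({\bf 1},{\bf 1},k)\,J_m(\alpha_+)\,J_m(\alpha_-),\qquad J_m(\alpha)=\int_{W^m}\Delta(w)^2\prod_i\frac{e^{w_i}}{w_i^{\alpha}}\,\frac{dw_i}{2\pi\I},\]
where ${\bf 1}=(1,\ldots,1)$. Andr\'eief's identity (equation (\ref{And}) below) and Hankel's formula $\int_We^ww^{-z}\,dw/2\pi\I=1/\Gamma(z)$, valid for $\re z<1$, give
\[J_m(\alpha)=m!\,\det\Big(\frac1{\Gamma(\alpha-i-j)}\Big)_{0\le i,j<m}.\]
The $i,j$ entry is $1/\Gamma(\alpha-i)$ times $(\alpha-i-1)\cdots(\alpha-i-j)$, a monic polynomial of degree $j$ in $\alpha-i$. So the determinant is $\prod_i1/\Gamma(\alpha-i)$ times the Vandermonde determinant of the distinct numbers $\alpha-i$. This is nonzero when $\alpha\notin\mathbb Z$.\qed

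\stmt{Lemma 2} If $k_0^{2m}\ne1$, then $\sum_{N\ge1}k^{2mN}a_{m,N}(k)$ continues analytically from $|k|<1$ to a neighborhood of $k_0$.

\stmt{Proof} The sum is given by (\ref{a}) with $\prod(x_iy_i)^N$ replaced by $z/(1-z)$, where $z=k^{2m}\prod x_iy_i$. When $k=k_0$ we have $|z|<1$ unless all the variables equal $1$, and in that case $z=k_0^{2m}\ne1$. By compactness $z$ stays away from $1$ for all $k$ near $k_0$.\qed

\stmt{Lemma 3} There is a constant $C$ such that
\begin{equation}\|a_{m,N}\|\le\frac{(C\,N^{b-2})^m}{m!}\qquad(m,N\ge1).\label{crude}\end{equation}
Moreover, for fixed positive integers $n$ and $\ell$,
\[\sum_{m>n}m^\ell\,\|a_{m,N}\|=o(N^{-\re\sigma_n})\qquad(N\to\infty).\]

\stmt{Proof} By (\ref{U}) the entries of the determinant in (\ref{a}) are bounded by a constant $C_1$. By Hadamard's inequality its square has modulus at most $C_1^{2m}m^m\le(eC_1^2)^m\,m!$. By (\ref{corner}), uniformly on $U$,
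\[\int_\C|x|^N\,|d\mu_\pm(x)|=O\Big(\int_0^\infty e^{-\delta N\theta}\,\theta^{-\re\alpha_\pm}\,d\theta\Big)=O(N^{\re\alpha_\pm-1}).\]
This gives (\ref{crude}). Now choose $M>n$ with $(2-b)M>\re\sigma_n$. By (\ref{crude}) the terms with $m\ge M$ add up to $O(N^{(b-2)M})=o(N^{-\re\sigma_n})$. Each of the finitely many others is $O(N^{-\re\sigma_m})=o(N^{-\re\sigma_n})$ by Lemma~1.\qed

\stmt{Proof of the Theorem} Suppose that $k_0^2$ is a primitive $n$th root of unity, $n\ge2$. Such $k_0$ are dense in the circle, so it suffices to show that $\cS$ does not continue analytically to $k_0$. By the Proposition and (\ref{crude}), for $k\in U$ with $|k|<1$ the function $\cS(k)$ is the sum of the $k^{2mN}a_{m,N}(k)$, and the double series converges absolutely and locally uniformly. Lemma~2 lets us discard the terms with $m<n$. What remains is
\[T(k)=\sum_{N=1}^\infty\ \sum_{m\ge n}k^{2mN}a_{m,N}(k).\]

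Write $\sigma=\sigma_n$ and fix an integer $\ell\ge\re\sigma$. Put $k=k_0e^{-t}$ for $0<t\le t_0$, where $k_0e^{-t_0}$ is interior to $U$. By Cauchy's inequalities the first $\ell$ derivatives of $a_{m,N}(k)$ with respect to $t$ are $O(\|a_{m,N}\|)$. So by Leibniz's rule
\[\Big(-\frac d{dt}\Big)^\ell\big[k^{2mN}a_{m,N}(k)\big]=(2mN)^\ell\,k^{2mN}\,\big[a_{m,N}(k)+O(\|a_{m,N}\|/N)\big],\]
uniformly in $m$, $N$ and $t$. We have $k^{2nN}=e^{-2nNt}$, and $|k^{2mN}|\le e^{-2nNt}$ for $m>n$. Using Lemma~1 for $m=n$ and Lemma~3 for $m>n$, we obtain
\[\Big(-\frac d{dt}\Big)^\ell\,T(k)=(2n)^\ell\sum_{N=1}^\infty N^{\ell-\sigma}e^{-2nNt}\,[c_n(k)+\eta_N(t)],\]
where the numbers $\varepsilon_N=\sup_t|\eta_N(t)|$ are finite and tend to zero.

The function $h(r)=r^{\ell-\sigma}e^{-2nr}$ is continuous and $O(e^{-r})$ on $(0,\infty)$. After multiplication by $t^{\ell-\sigma+1}$ the last sum becomes
\[c_n(k)\ t\sum_{N=1}^\infty h(Nt)+O\Big(t\sum_{N=1}^\infty e^{-Nt}\varepsilon_N\Big).\]
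As $t\to0$ the error term tends to zero and the Riemann sum tends to $\int_0^\infty h(r)\,dr$. Therefore
\[\lim_{t\to0}\ t^{\ell-\sigma+1}\Big(-\frac d{dt}\Big)^\ell\,T(k_0e^{-t})=(2n)^{\sigma-1}\,\Gamma(\ell-\sigma+1)\,c_n(k_0)\ne0.\]
Since $t^{\ell-\sigma+1}\to0$, the derivative is unbounded, and $T$ does not continue analytically to $k_0$.\qed

\head{IV. Fisher-Hartwig symbols}

In \cite{tw2} the authors go on to consider
\[\varphi(\xi)=\psi(\xi)\prod_{p=1}^P(1-ku_p\xi)^{\alpha_p^+}\ \prod_{q=1}^Q(1-kv_q/\xi)^{\alpha_q^-}\qquad(P,Q\ge1).\]
The $u_p$ are distinct points of the unit circle, as are the $v_q$, and the exponents are nonintegers with real part less than $1$. Our argument applies here with few changes.

An {\it allocation} $\nu$ of size $m\ge1$ is a family of nonnegative integers $m_p^+,\,m_q^-$ with $\sum_pm_p^+=\sum_qm_q^-=m$. We attach to it the numbers
\[\sigma_\nu=\sum_pm_p^+(m_p^+-\alpha_p^+)+\sum_qm_q^-(m_q^--\alpha_q^-),\qquad \omega_\nu=\prod_pu_p^{m_p^+}\prod_qv_q^{m_q^-}.\]
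Call $n$ {\it regular} if exactly one allocation of size $n$, denoted $\nu(n)$, minimizes $\re\sigma_\nu$. This is the uniqueness assumption of \cite{tw2}.\footnote{Every $n$ is regular if no two of the $\re\alpha_p^+$, and no two of the $\re\alpha_q^-$, are congruent modulo $2$. Indeed $m(m-a)=\sum_{j=1}^m(2j-1-a)$, so minimizing amounts to selecting the $n$ smallest of the distinct numbers $2j-1-\re\alpha_p^+$, and likewise for the $\alpha_q^-$.} Suppose that $n\ge2$ is regular and that
\begin{equation}k_0^{2n}\,\omega_{\nu(n)}=1,\qquad k_0^{2m}\,\omega_\nu\ne1\ \ \mbox{for every $\nu$ of size $m<n$}.\label{points}\end{equation}
These are the points treated in \cite{tw2}. We show that $\chi$ is singular at each of them.

The case $m=1$ of (\ref{points}) says that $k_0^2u_pv_q\ne1$. So $E(\varphi)$, in which $(1-k^2)^{-\alpha_+\alpha_-}$ becomes $\prod_{p,q}(1-k^2u_pv_q)^{-\alpha_p^+\alpha_q^-}$, is analytic and nonzero near $k_0$. For the $x_i$ we use the curve $e^{\I\theta-\delta d(\theta)}$, where $d(\theta)$ is the angular distance from $e^{\I\theta}$ to the nearest $u_p$, and the measure
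\[d\mu_+(x)=\prod_p(1-u_p/x)^{-\alpha_p^+}\,\prod_q(1-k^2v_qx)^{\alpha_q^-}\,\rho\Big(\frac1{kx}\Big)\,\frac{dx}{2\pi\I}.\]
For the $y_i$ we use the analogous curve with corners at the $v_q$, and $d\mu_-(y)=dy/(2\pi\I\,\Lambda(ky))$ with $\Lambda=\varphi_-/\varphi_+$. Then (\ref{U}), (\ref{moments}), the Proposition and (\ref{crude}) hold with the same proofs, if we take $b=\max\re\alpha_p^++\max\re\alpha_q^-<2$. The proof of Lemma~2 applies to each $m<n$, by (\ref{points}).

For Lemma~1, cut each curve into arcs according to the nearest corner, and let the allocation $\nu$ record how many variables lie on each arc. By symmetry, all assignments of variables to arcs with the same $\nu$ give the same integral. Substitute $x_i=u_pe^{w_i/N}$ on the arc through $u_p$, and similarly for the $y_i$. Include in $F$ the differences of variables on different arcs, and the factors of $d\mu_\pm$ that belong to other corners. These are continuous, and nonzero when each variable is at its own corner. The proof of Lemma~1 then gives
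\[a_{m,N}(k)=\sum_{\nu\ {\rm of\ size}\ m}\omega_\nu^N\,N^{-\sigma_\nu}\,[c_\nu(k)+o(1)]\]
uniformly on $U$. Here $c_\nu$ is a continuous nonvanishing function times the nonzero constant $\prod_pJ_{m_p^+}(\alpha_p^+)\prod_qJ_{m_q^-}(\alpha_q^-)$, with $J_0=1$.

Lowering one positive $m_p^+$ and one positive $m_q^-$ by $1$ strictly lowers $\re\sigma_\nu$. Hence every other allocation of size at least $n$ has $\re\sigma_\nu>\re\sigma_{\nu(n)}$. So Lemma~3 holds with $\sigma_{\nu(n)}$ in place of $\sigma_n$, and $\nu(n)$ alone gives the leading term of $a_{n,N}$. Since $k^{2nN}\omega_{\nu(n)}^N=e^{-2nNt}$, the proof of the theorem now shows that $\chi$ is singular at $k_0$.

It follows that {\it the unit circle is a natural boundary if infinitely many primes are regular}.\footnote{In \cite{tw2} regularity along any sequence $n\to\infty$ is said to be enough. We do not obtain this, since the points (\ref{points}) need not then exist. If $\{u_p\}=\{v_q\}=\{1,-1\}$ and all the exponents are equal, the regular $n$ are the even ones, $\omega_{\nu(n)}=1$, and the two conditions in (\ref{points}) conflict at $m=n/2$.} Indeed, the group $G$ generated by the $u_p$ and $v_q$ is finitely generated and abelian, so it has no element of order $n$ when $n$ is a large prime. Then at most one of the $n$ equally spaced solutions of $\epsilon^n\omega_{\nu(n)}=1$ lies in $G$. Each of the others has order exactly $n$ modulo $G$, so both of its square roots $k_0$ satisfy (\ref{points}). These points become dense in the circle as $n\to\infty$.

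\head{Appendix. Proof of the Proposition}

We use Andr\'eief's identity \cite{andreief} for $m\times m$ determinants,
\begin{equation}\det\Big(\int f_i\,g_j\,d\mu\Big)=\frac1{m!}\int\det(f_i(x_r))\,\det(g_j(x_r))\,\prod_{r=1}^md\mu(x_r).\label{And}\end{equation}
The Fredholm expansion and the Cauchy-Binet formula give
\[\det(I-A_NB_N)=1+\sum_{m=1}^\infty(-1)^m\sum_{K,L}\det(A_N)_{K,L}\ \det(B_N)_{L,K},\]
where the row and column sets $K$ and $L$ run over the $m$-element subsets of $\{0,1,2,\ldots\}$. Put $V_K(x)=\det((kx_r)^i)_{i\in K,\,1\le r\le m}$. By (\ref{moments}) and (\ref{And}),
\[\det(A_N)_{K,L}=\frac{k^{m(N+1)}}{m!}\int_{\C^m}V_K(x)\,V_L(x)\,\prod_rx_r^N\,d\mu_+(x_r),\]
and the same formula with $\mu_-$ gives $\det(B_N)_{L,K}$. Multiply the two and sum under the integral sign, which is permitted since $|kx_r|,|ky_r|\le|k|<1$. By Cauchy-Binet again, the sums over $K$ and over $L$ each produce the factor
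\[\sum_KV_K(x)\,V_K(y)=\det\frac1{1-k^2x_iy_j}.\]
So the $m$th term of the expansion is $k^{2mN}a_{m,N}(k)$.\qed

\end{document}
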